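\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RR}{\mathcal R}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\pr}{pr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\let\phi=\varphi
\let\e=\varepsilon

\begin{document}

\title{Zollfrei $3$-Manifolds and Seifert Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed Seifert $3$-manifold with nonzero Euler number carries Zollfrei Lorentzian metrics. Together with the four compact quotients of $S^2\times\R$, these are exactly the $3$-manifolds with a Zollfrei metric that has a Killing field, of any causal character, on a finite cover. We also give closed $3$-manifolds that carry no Zollfrei metric at all.
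\end{abstract}
\maketitle

\section{Introduction}

Following Guillemin \cite{guill}, a Lorentzian metric on a closed connected manifold is {\it Zollfrei} if the orbits of its geodesic flow on the nonzero lightlike vectors are the fibres of a smooth circle bundle. In dimension three, quotients of $(S^2\times\R,g_{can}-dt^2)$ give such metrics on $S^2\times S^1$, $\R P^2\times S^1$, $\R P^3\sharp\R P^3$ and the nonorientable $S^2$-bundle over $S^1$. We call these four manifolds {\it standard}.

Guillemin conjectured that no other $3$-manifold occurs. Suhr \cite{suhr} disproved this with Zollfrei metrics on all nontrivial orientable circle bundles over closed orientable surfaces. He asked whether all Seifert manifolds are Zollfrei, and recorded Mounoud's question whether all Zollfrei $3$-manifolds are Seifert. Later work treats the space of lightlike geodesics of the standard examples \cite{mr} and the related Zoll magnetic systems on surfaces \cite{abb,bk,bp}. To our knowledge no further Zollfrei $3$-manifold has been found, and no closed $3$-manifold has been ruled out.

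We enlarge Suhr's list and prove that the new list is complete in the presence of a continuous symmetry.

\begin{theorem}\label{T1}
For a closed connected $3$-manifold $M$ the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is standard or has a Seifert fibration with nonzero Euler number.
\item[(ii)] $M$ has a Zollfrei metric whose time orientation cover has a timelike Killing field.
\item[(iii)] $M$ has a Zollfrei metric with a nontrivial Killing field on some finite cover.
\end{itemize}
Every closed Seifert manifold with nonzero Euler number carries infinitely many pairwise nonconformal Zollfrei metrics.
\end{theorem}

Thus all spherical space forms and all Seifert homology spheres are Zollfrei. Of these, Suhr's list contains only the lens spaces $L(p,1)$, including $S^3$. The Killing field in (iii) may vanish or change its causal character. Since conformal changes preserve the Zollfrei property, (iii) also covers conformal circle actions.

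The metrics in (i)$\Rightarrow$(ii) are locally those of \cite{suhr}. The new point is to choose the light cones so that exceptional fibres produce no geodesics of shorter period. Most of the work goes into (iii)$\Rightarrow$(i), where the region in which the Killing field is spacelike is controlled by a theorem on symplectic fillings.

We are not able to remove the Killing field from (iii) in general. Without any symmetry we prove the following. Seifert fibrations are understood in the sense of Scott \cite{scott}, so fibres may reverse the orientation.

\begin{theorem}\label{T2}
{\rm (a)} Every nonorientable aspherical Zollfrei $3$-manifold is Seifert. In particular no nonorientable closed hyperbolic $3$-manifold has a Zollfrei metric.

{\rm (b)} The mapping torus of a reflection of a closed orientable hyperbolic surface is a Seifert manifold without Zollfrei metrics.
\end{theorem}

Here a reflection is an orientation reversing isometric involution with a fixed point.

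\section{Proof of Theorem \ref{T1}}

\subsection{Seifert Manifolds \cite{scott}}
We use four known facts. Denote by $e$ the Euler number of a Seifert fibration and by $\chi$ the Euler characteristic of its base orbifold.
\begin{itemize}
\item[(S1)] The closed Seifert manifolds are the closed manifolds with geometry $S^3$, ${\rm Nil}$ or $\wt{SL}_2$ (if $e\neq0$), $S^2\times\R$ (if $e=0$, $\chi>0$), and $\R^3$ or $H^2\times\R$ (if $e=0$, $\chi\le0$). Those with geometry $S^2\times \R$ are the standard ones. If $\chi\le 0$, the base is finitely covered by an orientable surface of positive genus \cite{scott}.
\item[(S2)] If a finite cover of a closed $3$-manifold has one of these six geometries, the manifold has the same geometry. This is part of geometrization, see \cite{ms,mt}.
\item[(S3)] A homeomorphism between closed Seifert manifolds is homotopic to a fibre preserving one, unless they are covered by $S^3$, $S^2\times\R$ or $T^3$ \cite[\S3]{scott}.
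\item[(S4)] Let $S^1$ act effectively and with fixed points on a closed oriented $3$-manifold $M$. Then $M/S^1$ is a compact orientable surface with cone points whose boundary is the fixed set. The group $\pi_1(M)$ is its orbifold fundamental group, a free product of cyclic groups \cite{ray}.
\end{itemize}
For a free circle action on an oriented closed $3$-manifold our sign convention is $e=-\int\theta\wedge d\theta$, where $\theta$ is a connection form with integral $1$ over the orbits. The boundary of a disc bundle whose zero section has self-intersection $d$ then has $e=d$.

\begin{lemma}\label{L1}
Let $Q$ be an oriented circle bundle over a closed oriented surface of positive genus. Every nontrivial circle action on $Q$ is free modulo its kernel and has the same Euler number as the given bundle.
\end{lemma}

\begin{proof}
The group $\pi_1(Q)$ has nontrivial centre and is not cyclic. By (S4) the action has no fixed points, so it defines a Seifert fibration. If $Q\neq T^3$, apply (S3) to the identity. If $Q=T^3$, the new fibration has $e=0$, and its base is a Euclidean orbifold with abelian fundamental group, i.e.\ a torus.
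\end{proof}

\subsection{The Period}\label{S22}
If $(M,g)$ is not time orientable, its nonzero lightlike vectors correspond bijectively to the future pointing ones of the time orientation cover, and the geodesic flows agree. So $M$ is Zollfrei iff this cover is.

Let $(M,g)$ be a time oriented Zollfrei $3$-manifold. Write $\gamma_v$ for the geodesic with initial vector $v$. The minimal period of $v$ under the geodesic flow is smooth and homogeneous of degree $-1$ on the lightlike vectors. Hence the future pointing lightlike vectors of minimal period $1$ form a circle bundle
$$\pr\colon P\to M .$$
The geodesic flow $\phi_t$ is a free action of $\R/\Z$ on $P$. Denote by $\wt P$ the pullback of $P$ to the universal cover $\wt M$.

\begin{lemma}\label{L2}
{\rm (a)} There is a central element $\eta\in\pi_1(M)$ with $\phi_1=d\eta$ on $\wt P$.

{\rm (b)} Every finite cover of $(M,g)$ is Zollfrei.

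{\rm (c)} The isometry group of $(M,g)$ is compact.
\end{lemma}

\begin{proof}
(a) For $v\in\wt P$ there is a unique deck transformation $\eta_v$ with $\phi_1v=d\eta_v(v)$. It is locally constant in $v$, and $\wt P$ is connected. It is central because $\eta_{d\sigma(v)}=\sigma\eta_v\sigma^{-1}$ for all $\sigma\in\pi_1(M)$.

(b) In the cover belonging to a subgroup $\Gamma'$, the minimal period of every vector over $P$ is the least $j\geq1$ with $\eta^j\in\Gamma'$.

(c) The fibre $P_x$ is a section of the light cone, hence a closed spacelike curve spanning $T_xM$. Integration with respect to its arclength defines a Riemannian metric $|\xi|^2:=\int_{P_x}\xi(v)^2\,ds$ on $T^*M$. Isometries of $g$ map $P$ to $\pm P$. So they form a closed subgroup of the isometry group of this Riemannian metric.
\end{proof}

\subsection{The Construction}

\begin{prop}\label{P1}
A closed Seifert manifold $M$ with $e\neq0$ carries infinitely many pairwise nonconformal Zollfrei metrics with a timelike Killing field on the time orientation cover.
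\end{prop}

\begin{proof}
We use the description of the three geometries in \cite[\S4]{scott}. The universal cover is a principal $\R$- or $S^1$-bundle $\pi\colon\wt M\to B$ over the complete simply connected surface $(B,g_B)$ of curvature $\kappa\in\{1,0,-1\}$. It has a generator $\RR$ and a connection form $\alpha$ with $\alpha(\RR)=1$ and $d\alpha=\pi^*{\rm dvol}_B$. The deck group $\Gamma$ preserves $\pi^*g_B$ and $\pm\alpha$. For ${\rm Nil}$ and $\wt{SL}_2$ all isometries do so. For $S^3$ one uses that a finite subgroup of $SO(4)$ acting freely is conjugate in $O(4)$ to a subgroup of $U(2)$.

Let $\Gamma_0\subseteq\Gamma$ be the subgroup preserving $\alpha$, and put $M_0:=\wt M/\Gamma_0$. The flow $\rho_t$ of $\RR$ on $M_0$ is periodic. Let $L$ be its minimal period. The image of $\Gamma_0$ in the orientation preserving isometries of $B$ is discrete and cocompact. Let $n$ be a common multiple of the orders of its point stabilizers.

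For $u>1$ the Lorentzian metric
$$g_u:=\pi^*g_B-u^2\,\alpha\otimes\alpha$$
descends to $M$, and $\RR$ is a timelike Killing field on $M_0$. Either $M_0=M$ or $M_0$ is the connected time orientation cover. So it suffices to choose $u$ such that all orbits of the geodesic flow $\phi_t$ on
$$P_u:=\{v\in TM_0\mid g_u(v,v)=0,\ \alpha(v)=1/u\}$$
have the same minimal period.

1) {\it The arrival time} (compare \cite{suhr}). In a local trivialization write $\alpha=d\tau+\mathcal A$ with $d\mathcal A={\rm dvol}_B$. A lifted geodesic $(x(t),\tau(t))$ with initial vector over $P_u$ satisfies $\dot\tau+\mathcal A(\dot x)=1/u$ and $|\dot x|=1$. The curve $x$ solves the Euler--Lagrange equation of $\frac12|\dot x|^2-u\mathcal A(\dot x)$. Thus $x$ is a counterclockwise circle of geodesic curvature $u$. With $w:=\sqrt{u^2+\kappa}$ it has length $\ell=2\pi/w$ and encloses the area $2\pi/(w(u+w))$. Trivialize over the enclosed disc. By Stokes' theorem, $\tau$ increases during one turn by
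$$\Delta(u)=\frac{2\pi}{uw}-\frac{2\pi}{w(u+w)}=\frac{2\pi}{u(u+w)} .$$
Therefore
\begin{equation}\label{E1}
\phi_\ell=d\rho_{\Delta(u)}\quad\text{on }P_u .
\end{equation}
The function $\Delta$ is continuous and positive, and tends to $0$ as $u\to\infty$. So for every large multiple $q$ of $n$ we can choose $u$ with $\Delta(u)=L/q$.

2) {\it The minimal period.} The action of $\R/L\Z$ on $P_u$ by $d\rho$ is free. Indeed, if $d\rho_t$ fixes $v$, it fixes $\RR$, the horizontal part of $v$ and the orientation. Then the isometry $\rho_t$ has trivial $1$-jet at a point and is the identity. Together with \eqref{E1} this gives, for $v\in P_u$ and $j\in\Z$,
\begin{equation}\label{E2}
\phi_{j\ell}\,v=v\iff q\mid j .
\end{equation}
Now let $\phi_tv=v$ for some $t\in\R$. Then an element of $\Gamma_0$ shifts the lifted geodesic by $t$. It acts on $B$ as the rotation by $2\pi t/\ell$ about the centre of the circle $x$. Hence $nt=j\ell$ for an integer $j$. As $\phi_{nt}v=v$, \eqref{E2} gives $q\mid j$. Since $n\mid q$, we get $t\in\ell\Z$. A second application of \eqref{E2} yields $t\in q\ell\Z$. So every orbit has minimal period $q\ell$, and $g_u$ is Zollfrei.

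3) By \eqref{E1} all geodesics with initial vector in one fibre of $P_u$ meet at the times $j\ell$. So there are at least $q$ conjugate points in one period. The maximal number of conjugate points in one period of a lightlike geodesic is finite and conformally invariant. Letting $q\to\infty$ gives infinitely many conformal classes.
\end{proof}

\subsection{Killing Fields with Zeros}
Up to the end of Proposition \ref{P4}, $(M,g)$ is an oriented and time oriented Zollfrei $3$-manifold, and $K$ generates an effective isometric circle action. This action lifts to $P$ and commutes with $\phi_t$. Put
$$h:=g(K,K),\qquad U:=\{h>0\},\qquad Z:=\{v\in P\mid g(K,v)=0\}.$$
The set $Z$ is invariant under both actions. It has no point over $x$ if $K_x$ is timelike, one if $K_x\neq0$ is lightlike, and two if $K_x$ is spacelike. The orientation distinguishes these two points, so $Z|_U\to U$ is a trivial double cover.

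\begin{prop}\label{P2}
If $K$ has a zero, then $\pi_1(M)$ is cyclic.
\end{prop}

\begin{proof}
At a zero the linearized action is a circle in $SO(2,1)$, so it consists of rotations about a timelike axis. Hence the zero set $A$ is a finite union of timelike circles, and $K$ is spacelike on a punctured tubular neighbourhood of $A$. In particular $A$ is open and closed in $\{h=0\}$. Fix a circle $c\subseteq A$, and let $U_0$ be the component of $U$ containing its punctured neighbourhood.

1) Let $v\in P|_c$. Along $\gamma_v$ the field $K$ is a Jacobi field orthogonal to $\dot\gamma_v$. Its component $f$ in the line bundle $\dot\gamma_v^\perp/\R\dot\gamma_v$ solves a linear second order equation, with $f^2=h\circ\gamma_v$, $f(0)=0$ and $f'(0)\neq0$. So all zeros of $f$ are simple. Since $f(\pm1)=0$, there are zeros $t_-(v)<0<t_+(v)$ adjacent to $0$, and they depend smoothly on $v$. Define
\begin{align*}
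Z_\pm&:=\{\phi_{s\,t_\pm(v)}v\mid v\in P|_c,\ 0<s<1\},\\
E_\pm&:=\{\phi_{t_\pm(v)}v\mid v\in P|_c\}.
\end{align*}
The parametrization of $Z_\pm$ by $(v,s)$ is injective, since $v$ is recovered by flowing to the adjacent zero of $h$. It is an immersion, since $v$ is not tangent to $c$. So $Z_\pm$ is open in the $3$-manifold $Z|_U$. It is also closed there, because $h$ vanishes for $s=0,1$.

Thus $Z_+$ and $Z_-$ are sheets of $Z|_{U_0}$, and
$$\overline{U_0}=U_0\cup c\cup\pr(E_+)=U_0\cup c\cup\pr(E_-).$$
Each of the connected sets $\pr(E_\pm)\subseteq\{h=0\}$ lies in $A$ or is disjoint from $A$.

2) Suppose one of them lies in $A$. Then $\overline{U_0}\subseteq U_0\cup A$. If $\overline{U_0}$ meets a circle of $A$, then $U_0$ contains the punctured neighbourhood of that circle. So $\overline{U_0}$ is open and equals $M$. Hence $U_0$ is the complement of a link, and $\pi_1(U_0)\to\pi_1(M)$ is onto. Shrinking $s$ to $0$ moves every loop in $U_0$ into $c$. So $c$ generates $\pi_1(M)$.

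3) Otherwise $\pr(E_+)=\pr(E_-)$, and $K$ is lightlike and nonzero on this set. Then $E_+=E_-$, and $\pr$ is injective on it. The sheets $Z_\pm$ are different, since the flow leaves $Z_+$ through $E_+$ and $Z_-$ through $P|_c$. Every orbit starting in $P|_c$ runs alternately through $Z_+$ and $Z_-$.

The map $(v,s)\mapsto\gamma_v(s\,t_+(v))$ identifies $\overline{U_0}$ with the mapping cylinder of $P|_c\to c$. Let $r\colon\overline{U_0}\to c$ be the corresponding deformation retraction. On $U_0$ it is a submersion, and $\ker dr$ is spanned by $K$ and the vector $v_+\in Z_+$. So $\ker dr=v_+^\perp$, which contains no other lightlike direction. Hence $dr$ has a constant nonzero sign on the connected set $Z_-$. It follows that the closed geodesic $\gamma_v|_{[0,1]}$, $v\in P|_c$, is homotopic to $c^m$ with $m\neq0$. By Lemma \ref{L2}, $c^m$ is central.

Now use (S4). If $M/S^1$ is a disc with at most one cone point, $\pi_1(M)$ is cyclic. In all other cases the boundary loop $c$ has infinite order. Then $\pi_1(M)$ is a free product of cyclic groups with nontrivial centre, so it is again cyclic.
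\end{proof}

\subsection{The Theorem of Lisca \cite{lisca}}
A compact symplectic $4$-manifold $(W,\omega)$ has {\it weakly convex} boundary if $\partial W$ carries a contact form $\beta$ such that $\beta\wedge d\beta$ and $\beta\wedge\omega$ are both positive for the boundary orientation.

\begin{theorem}[\cite{lisca}, Theorem 1.4]\label{TL}
Let $W$ be a compact connected symplectic $4$-manifold with weakly convex boundary. If a component of $\partial W$ admits a metric of positive scalar curvature, then $\partial W$ is connected.
\end{theorem}

\begin{prop}\label{P3}
If $K$ generates a free action and $\Sigma:=M/S^1$ has positive genus, then $K$ is timelike everywhere.
\end{prop}

Step 2) below is a contact cut in the sense of Lerman \cite{lerman}, and step 4) is the splitting of Ding and Geiges \cite[Proposition 3.6]{dg}. We include both computations.

\begin{proof}
The quotient $Q$ of $P$ by the action of $K$ is an oriented circle bundle over $\Sigma$, and $\phi_t$ acts nontrivially on it. By Lemma \ref{L1} all its orbits in $Q$ have the same minimal period $1/j$. Write $\phi_{1/j}v=\zeta(v)\cdot v$ on $P$, with $\zeta(v)$ in the circle generated by $K$. The two actions commute, so $\zeta^j=1$ and $\zeta$ is constant. The quotient $M/\langle\zeta\rangle$ is again Zollfrei, with the same $\Sigma$ and the same function $h$ on $\Sigma$. Passing to it, we may assume $j=1$. Then $K$ and $\phi_t$ together define a free torus action on $P$.

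Suppose that $F:=\{h\geq0\}\subseteq\Sigma$ is not empty. We will show that $F$ is a single annulus.

1) {\it $F$ is a union of annuli.} On $M$ we have ${\rm grad}\,h=-2\nabla_KK$. If this vanished at a zero of $h$, the orbit of $K$ through that point would be a lightlike geodesic. This would give a fixed point of $\phi_t$ in $Q$. So $0$ is a regular value of $h$, and $F$ is a compact surface.

The image of $Z$ in $Q$ is homeomorphic to the double of $F$, and $\phi_t$ acts freely on it. So every component of $F$ has Euler characteristic zero. It remains to exclude $F=\Sigma$. In that case the two sheets of $Z$ define two transverse oriented foliations of $\Sigma$ by circles. The two leaves through a point have nonzero intersection number, since all intersections have the same sign. But they are projections of orbits in $Q$ and hence homotopic, a contradiction.

2) {\it A closed contact $5$-manifold.} Let $\Omega\to M$ be the disc bundle of future pointing causal rays, with $\partial\Omega=P$. The metric identifies $\Omega$ with a domain in the cosphere bundle of $M$, so $\Omega$ has a $K$-invariant contact structure. Let $\lambda_0$ be the restriction of the Liouville form to $P$, and let $S$ generate $\phi_t$. As $P$ consists of lightlike vectors, $\lambda_0(S)=0$ and $i_Sd\lambda_0=0$. So $\lambda_0$ descends to the orbit space $N$ of $\phi_t$.

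Choose a $K$-invariant contact form $\alpha_1$ on $\Omega$ that restricts to $\lambda_0$. Since $\lambda_0$ vanishes nowhere, there is an invariant collar $P\times[0,\delta)$, with second coordinate $y$, such that $\alpha_1(\partial_y)=0$ along $P$. At points of $P$ write $d\alpha_1=d\lambda_0+dy\wedge\theta_1$. The contact condition there says $\lambda_0\wedge d\lambda_0\neq0$ and $\theta_1(S)\neq0$.

Regard $P\to N$ as a principal $\R/2\pi\Z$-bundle, with fibres oriented by $\theta_1$. Let $\theta_0$ be a $K$-invariant connection form. Put $\alpha_0:=\lambda_0+y\theta_0$, and let $\alpha_s$ and $\theta_s$ be the linear interpolations. At points of $P$ we have $\alpha_0=\alpha_1$ and
$$\alpha_s\wedge(d\alpha_s)^2=2\,\lambda_0\wedge d\lambda_0\wedge dy\wedge\theta_s\neq0 .$$
The vector field of Gray's stability argument is therefore defined near $P$, is $K$-invariant and vanishes on $P$. After changing the collar by its flow, the contact structure near $P$ is $\ker(\lambda_0+y\theta_0)$.

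Let $X$ arise from $\Omega$ by collapsing each orbit of $\phi_t$ in $P$ to a point. The map $(v,y)\mapsto[v,\sqrt y]$ identifies a neighbourhood of $N\subseteq X$ with a disc bundle in $P\times_{S^1}\C$. There $\lambda_0+y\theta_0$ is induced by the form
$$\lambda_0+|z|^2\theta_0+{\rm Im}(\bar z\,dz),$$
which is smooth, and contact along the zero section. So $X$ is a closed connected manifold with a cooriented contact structure. The circle generated by $K$ preserves this structure. It acts freely on $X$, because the torus acts freely on $P$.

3) {\it The dividing set.} Let $\alpha_X$ be an invariant contact form on $X$. Put $W:=X/S^1$, $\mu:=\alpha_X(K)$ and $D:=\{\mu=0\}\subseteq W$. Then $D$ is the image of the causal rays orthogonal to $K$. These form a closed interval over each interior point of $F$ and a single point over each boundary point. So over each annulus of $F$ they form a solid torus in $\Omega/S^1$, bounded by a component of the image of $Z$.

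Passing to $W$ collapses the orbits of a free circle action on this boundary, which amounts to a Dehn filling. Hence the components of $D$ correspond bijectively to those of $F$, and each is $S^3$, a lens space or $S^2\times S^1$. All of these admit metrics of positive scalar curvature.

4) {\it $D$ is connected.} Choose an invariant form $\psi$ on $X$ with $\psi(K)=1$. Then $\alpha_X=\beta+\mu\psi$ for a $1$-form $\beta$ on $W$. Over $D$ we have
$$\alpha_X\wedge(d\alpha_X)^2=2\,\beta\wedge d\beta\wedge d\mu\wedge\psi .$$
So near $D$ the level sets of $\mu$ are regular, and $\beta$ is a contact form on them. On $\{\mu>0\}$ the contact form $\alpha_X/\mu$ has Reeb field $K$. Hence
$$\omega:=d(\alpha_X/\mu)=\mu^{-1}d\beta-\mu^{-2}d\mu\wedge\beta+d\psi$$
is a symplectic form on $\{\mu>0\}\subseteq W$. Near $D$,
$$\omega^2=2\mu^{-3}(-d\mu)\wedge\beta\wedge d\beta+O(\mu^{-2}).$$
So for small $\e>0$ the boundary of $\{\mu\geq\e\}$ is oriented by $\beta\wedge d\beta$. On this boundary $\beta\wedge\omega=\e^{-1}\beta\wedge(d\beta+\e\,d\psi)$ is positive as well. Thus it is weakly convex. The same holds for $\{\mu\le-\e\}$, with $-K$ in place of $K$.

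By 3) and Theorem \ref{TL}, each component of $W\setminus D$ is adjacent to only one component of $D$. So a component of $D$ together with its two adjacent regions is open and closed in $W$. Hence $D$ is connected, and $F$ is a single annulus.

5) Since $\Sigma$ has positive genus, some nonzero class in $H^1(\Sigma;\Z/2)$ vanishes on $F$. In the corresponding connected double cover $\Sigma'$ the preimage of $F$ consists of two annuli. But the pullback of $M$ to $\Sigma'$ satisfies the hypotheses of the proposition by Lemma \ref{L2}. So by what we have shown, this preimage is a single annulus. This contradiction proves $F=\emptyset$.
\end{proof}

\subsection{The Euler Number}
Suhr argues for the next statement in \cite[\S3]{suhr} by means of a global Fermat metric, which is available when the bundle has a spacelike section. In magnetic terms the statement is due to Benedetti and Kang \cite[Proposition 1.3]{bk}. We give a short proof.

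\begin{prop}\label{P4}
In the situation of Proposition \ref{P3} the bundle $M\to\Sigma$ is nontrivial.
\end{prop}

\begin{proof}
Suppose $M=\Sigma\times S^1$ and $K=\partial_t$. As $K$ is timelike,
$$Y:=\{p\in T^*\Sigma\mid dt+p\text{ is causal}\}$$
is a bundle of solid ellipses, and $\partial Y$ is identified with $Q$. Orient $Y$ by $(d\lambda)^2$, where $\lambda$ is the Liouville form of $T^*\Sigma$. A section of $Y$ has self-intersection $-\chi(\Sigma)$. So $Q\to\Sigma$ has Euler number $-\chi(\Sigma)\geq0$.

By Lemma \ref{L1} the geodesic flow induces, modulo its kernel, a free circle action on $Q$ with the same Euler number. Its orbits are tangent to the kernel of $d\lambda|_Q$. Let $\bar\lambda$ be the average of $\lambda|_Q$ under this action. Then $d\bar\lambda=d\lambda|_Q$, and the integral of $\bar\lambda$ over an orbit is a constant $C$. By Stokes' theorem
$$0<\int_Y(d\lambda)^2=\int_Q\bar\lambda\wedge d\bar\lambda .$$
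If $C=0$, the last integrand vanishes. So $C\neq0$, and $\bar\lambda/C$ is a connection form. It shows that the Euler number is negative, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Proposition \ref{P1} and the standard examples give (i)$\Rightarrow$(ii) and the last assertion. The implication (ii)$\Rightarrow$(iii) is trivial.

Assume (iii). By Lemma \ref{L2}(b), (S1) and (S2) we may pass to a finite cover. So let $M$ be oriented and time oriented, with a nontrivial Killing field. By Lemma \ref{L2}(c) the isometry group contains a circle.

If this circle has a fixed point, $\pi_1(M)$ is cyclic by Proposition \ref{P2}. Then $M$ is $S^3$, a lens space or $S^2\times S^1$ \cite{mt}, and (i) holds.

Otherwise the orbits form a Seifert fibration. If (i) fails, then $e=0$ and $\chi\le0$ by (S1). Pull the fibration back to an orientable surface of positive genus finitely covering the base. This gives a Zollfrei metric on a principal circle bundle with Euler number zero, invariant under the circle. It contradicts Proposition \ref{P4}.
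\end{proof}

\section{Metrics without symmetries}

Let $(M,g)$ be any Zollfrei $3$-manifold. Orient and time orient $\wt M$, and take $\wt P$ and $\eta$ from section \ref{S22}, applied to the time orientation cover if necessary. For $\sigma\in\pi_1(M)$ let $o(\sigma),\e(\sigma)\in\{\pm1\}$ describe its effect on the orientation and the time orientation. Then $\sigma$ acts on $\wt P$ by
$$\hat\sigma(v):=\e(\sigma)\,d\sigma(v).$$
This map conjugates $\phi_t$ to $\phi_{\e(\sigma)t}$. In particular
\begin{equation}\label{E3}
\sigma\eta\sigma^{-1}=\eta^{\e(\sigma)} .
\end{equation}
The linear map $\e(\sigma)d\sigma$ preserves the time orientation and multiplies the orientation by $\e(\sigma)^3o(\sigma)$. So $\hat\sigma$ multiplies the orientation of the fibres of $\wt P\to\wt M$ by $\e(\sigma)o(\sigma)$.

\begin{proof}[Proof of Theorem \ref{T2}]
In both parts $\wt M$ is contractible. So $\wt P$ is homotopy equivalent to a fibre, and $\hat\sigma$ acts on $H_1(\wt P)\cong\Z$ by $\e(\sigma)o(\sigma)$.

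(a) Suppose that $\eta$ has finite order. Then $\phi_t$ defines a free circle action on $\wt P$. Let $b\in H_1(\wt P)$ be the class of an orbit. If $b=0$, the action lifts to a free circle action on the universal cover of $\wt P$. This is impossible, as no nontrivial finite group acts freely on a contractible manifold. So $b\neq0$. Since $\hat\sigma$ maps $b$ to $\e(\sigma)b$, we get $o(\sigma)=1$ for all $\sigma$, i.e.\ $M$ is orientable.

Hence $\eta$ has infinite order, and $\langle\eta\rangle$ is normal by \eqref{E3}. A closed orientable aspherical $3$-manifold whose fundamental group has an infinite cyclic normal subgroup is Seifert \cite{cj,gabai,mt}. This applies to the orientation cover of $M$. By (S1) and (S2), $M$ is Seifert.

(b) The mapping torus $M$ is nonorientable, aspherical and Seifert fibred by the suspension flow. Let $\sigma\in\pi_1(M)$ be the orbit of a fixed point of the reflection. Then $o(\sigma)=-1$ and $\sigma^2$ is central. The quotient $\pi_1(M)/\langle\sigma^2\rangle$ is a cocompact discrete group of isometries of $H^2$, so it has no nontrivial cyclic normal subgroup.

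Suppose $M$ is Zollfrei. By the proof of (a), $\eta=\sigma^{2p}$ with $p\neq0$. Then \eqref{E3} gives $\e(\sigma)=1$, so $\hat\sigma$ acts on $H_1(\wt P)$ by $-1$.

The flow $\phi_t$ is a free circle action on $\wt P/\langle\eta\rangle$. Let $\wt N$ be its orbit space. Then $\wt P\to\wt N$ is a principal $\R$-bundle, and hence a homotopy equivalence. The finite group $\langle\sigma\rangle/\langle\eta\rangle$ acts freely on $\wt N$: if $d\sigma^i(v)=\phi_tv$, the Zollfrei property gives $t\in\Z$ and $\sigma^i=\eta^t$.

The quotient is an aspherical manifold. So its fundamental group is torsion free and contains $\pi_1(\wt N)\cong\Z$ with finite index. Such a group is cyclic. Therefore $\sigma$ acts trivially on $H_1(\wt N)=H_1(\wt P)$, a contradiction.
\end{proof}

Guillemin also asked whether his conjecture holds if the universal cover is causal. Suhr \cite[\S3]{suhr} proved that a Zollfrei $3$-manifold with globally hyperbolic universal cover is standard. A theorem of Minguzzi closes the gap between the two hypotheses.

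\begin{prop}
If some point of a Zollfrei $3$-manifold $M$ lies on no contractible closed timelike curve, then $M$ is standard.
\end{prop}

\begin{proof}
Every future pointing lightlike geodesic from $x\in\wt M$ passes through $\eta x$ and $\eta^2x$. Changing the direction at $\eta x$ gives a causal curve with a corner, so $\eta^2x\in I^+(x)$. Hence no future or past inextendible lightlike geodesic is achronal, i.e.\ $\wt M$ has no lightlike rays. By \cite{ming}, a spacetime without lightlike rays is globally hyperbolic as soon as one of its points lies on no closed timelike curve. Now Suhr's theorem applies.
\end{proof}

It remains open whether every Zollfrei $3$-manifold satisfies condition (i) of Theorem \ref{T1}. Two test cases are $T^3$ and the closed orientable hyperbolic manifolds. By Theorem \ref{T1} and Lemma \ref{L2}, a Zollfrei metric on one of them would have finite isometry group on every finite cover. Its universal cover would contain a closed timelike curve through every point.

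\end{document}
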